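\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\,\|\,}

\title{Broadcasting with random side information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender broadcasts $n$ blocks of $t$ bits to $n$ receivers. Receiver $i$ wants block $i$, and holds the blocks of its neighbors in the random graph $G(n,p)$. Scalar linear codes can save a factor of order $\log n$ over sending all the blocks, and no more. For non-linear codes it has not been ruled out that the saving is almost linear in $n$.

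We prove a square-root law that applies to every code. If each receiver knows its own neighborhood and at most $s$ further bits about the graph, then the saving is $O(\sqrt{s+t})$. This is tight whenever $s+t\le\log^2 n$. In particular, for $t=1$, every index code whose decoders are circuits of size $n^{2-\epsilon}$ has polynomial length, whatever its encoder is. For $s=0$ and $1\ll t\le 2\log^2n/\log(1/p)$, the optimal length is $(1+o(1))\,n\sqrt{2t\log(1/p)}$, and clique covering attains it. For $K$ receivers who want many blocks each and know only their own side information, the optimal saving is $\Theta(\min\{\sqrt t,K\})$ for all $t\ge\log K$. The case of unrestricted decoders that know the entire graph remains open.

The proofs combine a conditioning argument that replaces the private knowledge of the receivers by a short public description, an information inequality for random sets, and the area theorem of coding theory.
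\end{abstract}

\section{Introduction}

Index Coding, which goes back to Birk and Kol \cite{BK}, asks how much a broadcast can be shortened when its recipients already hold parts of the data. A sender has a word $x=x_1\ldots x_n$ with $x_i\in\{0,1\}^t$, and the side information is described by a graph $G$ on $[n]$. Receiver $i$ wants $x_i$ and holds $x_{N_i}=(x_j)_{j\in N_i}$, where $N_i$ is its neighborhood. Following Alon, Hassidim, Lubetzky, Stav and Weinstein \cite{AHLSW}, let $\beta_t(G)$ be the least length of a broadcast from which every receiver can recover its block. We say that a code of length $L$ has \emph{gain} $nt/L$.

Lubetzky and Stav \cite{LS} asked for the typical value of $\beta_1(G)$. Let $G\sim G(n,p)$, where $0<p<1$ is fixed throughout the paper. One can cover $G$ by $O(n/\log n)$ cliques and send the xor of each clique, which gives gain $\Omega(\log n)$. No scalar linear code does better by more than a constant factor \cite{GRW,ABGMM}. For general codes, the best published lower bound that we know of is the independence number. Thus, with high probability,
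\begin{equation}\label{eq:known}
\Omega(\log n)\le\beta_t(G)/t\le O(n/\log n)~.
\end{equation}
The linear bounds do not carry over to general codes, since non-linear codes can be far shorter than linear ones \cite{LS}. Their proofs, which count the codes, do not carry over either, since there are doubly exponentially many codes.

The definition of $\beta_t(G)$ lets every receiver know all of $G$. A practical decoder uses much less. Moreover, in the application that motivated \cite{BK}, the clients report their caches to the server and not to each other. We therefore treat knowledge of the graph as a resource.

\begin{definition}[\textbf{Local protocol}]
An \emph{$s$-local protocol} of length $L$ consists of an encoder $E(G,x)\in\{0,1\}^L$, advice strings $A_i(G)\in\{0,1\}^s$ and decoders $D_i$, for $i\in[n]$. It \emph{serves} the graph $G$ if
\[
D_i\big(E(G,x),\,N_i,\,A_i(G),\,x_{N_i}\big)=x_i\qquad\text{for all $i$ and all $x$}~.
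\]
\end{definition}

All these functions are arbitrary. The advice is free of charge, may differ between receivers, and may depend on the whole graph. When $s=0$, a receiver knows only which blocks it holds, and anything else it needs must be in the broadcast. When $s=\binom n2$, we are back in the setting of $\beta_t$.

\subsection{Our Results}

Logarithms are binary, and we write $b=\log(1/p)$. Implicit constants may depend on $p$. Our main result bounds the gain of every protocol in terms of $s$ and $t$ alone.

\begin{theorem}\label{thm:main}
Let $c=(1-p)/10^4$. For all $n,t\ge1$ and $s\ge0$, an $s$-local protocol of length
\[
L\le\frac{c\,nt}{\sqrt{s+t}}
\]
serves $G(n,p)$ with probability at most $2^{-cn\sqrt{s+t}}$. Conversely, if $s+t\le\log^2n$, then some $s$-local protocol of length $O(nt/\sqrt{s+t})$ serves $G(n,p)$ with high probability.
\end{theorem}

So a code that comes near the lower end of \eqref{eq:known} needs either receivers that store $n^{2-o(1)}$ bits about the graph, or blocks of $n^{2-o(1)}$ bits. Since the advice can be a description of the decoder, the theorem also applies to index codes in the usual sense. Circuits below have fan-in two, and their size is the number of gates, including output gates.

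\begin{corollary}\label{cor:circuits}
With high probability, the following holds for $G\sim G(n,p)$ and all $t$ and $w$. Every index code for $G$ with $t$-bit blocks, each of whose decoders is a Boolean circuit of size at most $w$, has length $\Omega\big(nt/\sqrt{w\log(nw)}\big)$.
\end{corollary}

The encoder is unrestricted here. For $t=1$, decoders of quasi-linear size force length $n^{1/2-o(1)}$, and decoders of size $n^{2-\epsilon}$ force length $n^{\epsilon/2-o(1)}$. We stress that we do not settle the question of \cite{LS}: Theorem \ref{thm:main} says nothing once $s$ is of order $n^2$.

When there is no advice we can find the leading constant. The natural protocol sends a header describing a clique cover, followed by the xors. With the right clique size, this is asymptotically optimal among all protocols.

\begin{theorem}\label{thm:sharp}
For every $\epsilon>0$ there is $t_0$ such that the following holds for $t\ge t_0$. A $0$-local protocol of length $L$ serves $G(n,p)$ with probability at most
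\[
2^{\,L-(1-\epsilon)n\sqrt{2tb}}~.
\]
If $t\le2\log^2n/b$, then some $0$-local protocol of length at most $(1+\epsilon)n\sqrt{2tb}$ serves $G(n,p)$ with high probability.
\end{theorem}

The same argument shows that cliques are extremal among single codes. Call an encoder $E:\{0,1\}^{nt}\to\{0,1\}^L$ \emph{valid} for $G$ if $E(x)$ and $x_{N_i}$ determine $x_i$, for every $i$. The xors over a fixed partition into sets of size $g$ have gain $g$, and are valid with probability $p^{n(g-1)/2}$.

\begin{theorem}\label{thm:single}
For every $\epsilon>0$ there is $g_0$ such that, for all $n$, $t$ and $g\ge g_0$, an encoder of gain at least $g$ is valid for $G(n,p)$ with probability at most $p^{(1-\epsilon)ng/2}$.
\end{theorem}

In Section \ref{sec:applications} we deduce that, for $t=1$, clique covering is optimal up to a constant factor among all encoders of linear circuit size.

Finally, consider the Video on Demand scenario of \cite{AHLSW}, where a client wants many blocks. There are $K\ge2$ clients and $n=KF$ blocks. Client $k$ wants a set $B_k$ of $F$ blocks, and the sets $B_k$ partition $[n]$. It holds a random set $N_k$, which contains each block outside $B_k$ independently with probability $p$, and the sets $N_k$ are independent. The sender knows all of them, while client $k$ knows only $N_k$. A protocol serves $(N_1,\ldots,N_K)$ if every client recovers its blocks for every $x$. Here the square-root law is tight all the way up to the largest possible gain.

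\begin{theorem}\label{thm:many}
For all $K$, $F$ and $t$, a protocol that serves this instance with probability at least $1/2$ has gain $O(\min\{\sqrt{t+\log K},\,K\})$. For fixed $K$ and $t$, and $F\to\infty$, some protocol of gain $\Omega(\min\{\sqrt t,\,K\})$ serves it with high probability.
\end{theorem}

Thus, in this model, long blocks reduce the cost per bit by a factor of $K^{1-o(1)}$ compared with single bits. For large $F$, blocks of order $K^2$ bits are necessary and sufficient for gain $\Omega(K)$.

\subsection{Related Work}

Bar-Yossef, Birk, Jayram and Kol \cite{BBJK} identified the optimal length of a scalar linear index code with the min-rank of the graph. For $G(n,p)$, Haviv and Langberg \cite{HL} bounded the min-rank over a fixed finite field from below by $\Omega(\sqrt n)$. Golovnev, Regev and Weinstein \cite{GRW} improved this to the tight $\Omega(n/\log n)$, and Alon, Balla, Gishboliner, Mond and Mousset \cite{ABGMM} extended the bound to arbitrary fields. A binary linear decoder is specified by $O(n)$ bits. Hence Theorem \ref{thm:main} extends the bound of \cite{HL} to all decoders with descriptions of that length. It does not recover the stronger bound of \cite{GRW} for linear codes.

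The advantage of long blocks was established in \cite{AHLSW}. It was studied further by Blasiak, Kleinberg and Lubetzky \cite{BKL}, who bound $\beta_t/t$ through linear programs. Chen \cite{Chen} recently proved that it is undecidable whether a given index code can be strictly improved. Kao, Maddah-Ali and Avestimehr \cite{KMA} studied a model opposite to ours, in which the sender is ignorant of the side information.

The protocols in our upper bounds are standard. They are clique covering and the decentralized caching scheme of Maddah-Ali and Niesen \cite{MN}, the latter applied to small groups of clients as in \cite{SJTLD}. Our contribution is the lower bounds.

Several of our tools are borrowed. Lemma \ref{lem:area} is the area theorem of Ashikhmin, Kramer and ten Brink \cite{AKB}. Our use of it is related to the theorem of Meir and Wigderson \cite{MW} on predicting a coordinate of a high-entropy string from a few others. Lemma \ref{lem:enlarge} is an entropy form of the argument of Bollob\'as and Thomason \cite{BT} for thresholds. The greedy conditioning in Section \ref{sec:general} is a chain-rule argument of the kind used by Raghavendra and Tan \cite{RT}. The coupling in Section \ref{sec:many} is modeled on that of Marton \cite{Marton}.

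\section{A general bound for local protocols}\label{sec:general}

A broadcast pays for two things: information about the data, and information about the graph. We show that if the second is small then the first is large. Indeed, suppose that little is revealed about $N_i$. Then a random set containing most of the blocks, chosen independently of the graph, is about as useful to receiver $i$ as $N_i$ is. If all receivers can decode from such sets, then the broadcast says a lot about the data. Private advice is an obstacle to this argument, since its total length $ns$ can far exceed the entropy of the graph. We will see that it suffices to publish the advice of $O(L/t)$ receivers.

We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and $h(\cdot)$ and $d(\cdot\dv\cdot)$ for binary entropy and binary relative entropy. For random variables $N,W$ and a distribution $\mu$, put
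\[
D(N\mid W\dv\mu)=\E_W\,D(P_{N\mid W}\dv\mu)=D(P_N\dv\mu)+I(N;W)~.
\]
Conditioning on a further variable $W'$ increases this quantity by $I(N;W'\mid W)$. We also use that relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Let $\mu_q$ be the law of the random set that contains each element of a given ground set independently with probability $q$.

\begin{lemma}\label{lem:area}
Let $X_U=(X_i)_{i\in U}$ be independent random variables, let $Z$ be arbitrary, and set
\[
f(q)=\frac1{|U|}\sum_{i\in U}\E_S\,I(X_i;Z\mid X_S)~,\qquad\text{where $S\sim\mu_q$ on $U\setminus\{i\}$}~.
\]
Then $f$ is nondecreasing, and $I(X_U;Z)=|U|\int_0^1f(q)\,dq$.
\end{lemma}

\begin{proof}
By independence, $I(X_i;Z\mid X_S)=H(X_i)-H(X_i\mid Z,X_S)$, which is nondecreasing in $S$. Give the elements of $U$ independent uniform labels in $[0,1]$, and expand $I(X_U;Z)$ by the chain rule in increasing order of labels. Given that $i$ has label $q$, the set of its predecessors has law $\mu_q$. Taking expectations gives the identity.
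\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $N$ be a random subset of a finite set, jointly distributed with $W$. Let $M$ be a positive integer and $q=p^{1/M}$. Using only $N$ and fresh randomness, one can generate a set $S\supseteq N$ with
\[
D(S\mid W\dv\mu_q)\le\frac1M\,D(N\mid W\dv\mu_p)~.
\]
\end{lemma}

\begin{proof}
The intersection of $M$ independent samples from $\mu_q$ has law $\mu_p$. Given $N$, draw $(S_1,\ldots,S_M)$ from $\mu_q^M$ conditioned on $S_1\cap\cdots\cap S_M=N$. The conditional law of the tuple given its intersection is then the same as under $\mu_q^M$. By the chain rule,
\[
D(N\mid W\dv\mu_p)=D(S_1,\ldots,S_M\mid W\dv\mu_q^M)\ge\sum_{j=1}^MD(S_j\mid W\dv\mu_q)~.
\]
The summands are equal by symmetry, so $S=S_1$ will do.
\end{proof}

\begin{lemma}\label{lem:shearer}
Let $\Gamma$ be a random graph on $U$, with neighborhoods $\Gamma_i\subseteq U\setminus\{i\}$, jointly distributed with $W$. Then
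$\sum_{i\in U}D(\Gamma_i\mid W\dv\mu_p)\le2\,D(\Gamma\mid W\dv G(U,p))$.
\end{lemma}

\begin{proof}
Fix the value of $W$, and write each relative entropy as a cross entropy minus an entropy. The cross entropies are sums over pairs of vertices, and each pair appears in exactly two neighborhoods. Hence they contribute equally to the two sides. What remains is $\sum_iH(\Gamma_i)\ge2H(\Gamma)$, which is Shearer's inequality \cite{CGFS}.
\end{proof}

Now fix an $s$-local protocol of length $L$ that serves $G(n,p)$ with probability $2^{-\gamma}>0$. Let $G$ be distributed as $G(n,p)$ conditioned on being served, so that $D(P_G\dv G(n,p))=\gamma$. Let $X$ be a uniform input word, independent of $G$, and let $Y=E(G,X)$. Observe that
\begin{equation}\label{eq:XG}
I(X;G\mid Y)\le I(X;G,Y)=I(X;Y\mid G)\le L~.
\end{equation}

\begin{proposition}\label{prop:general}
Let $0<\delta\le1/2$. There are an integer $\rho$ and a real $a$ with
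\[
0\le\rho\le\frac{I(X;G\mid Y)}{\delta t}~,\qquad0\le a\le H(Y\mid X)~,
\]
such that the following holds if $u=n-\rho$ is positive. Some nondecreasing function $f:[0,1]\to[0,t]$ satisfies
\begin{equation}\label{eq:integral}
u\int_0^1f(q)\,dq\le L-a~,
\end{equation}
and, for every $\kappa\ge2(\gamma+a+s\rho)/u$ and every positive integer $M$,
\begin{equation}\label{eq:point}
f(p^{1/M})\ge2^{-(\kappa/M+h(\delta))/(1-\delta)}\,\log(1+2^t)-1~.
\end{equation}
\end{proposition}

\begin{proof}
Let $V_i=(N_i,A_i(G))$ be what receiver $i$ knows about $G$, and write $V_R=(V_i)_{i\in R}$. Start with $R=\emptyset$. As long as some $i$ satisfies $I(X;V_i\mid Y,V_R)>\delta t$, add it to $R$. Each step increases $I(X;V_R\mid Y)$ by more than $\delta t$, and this quantity never exceeds $I(X;G\mid Y)$. So the process ends with $\rho=|R|$ bounded as required, and with
\begin{equation}\label{eq:saturated}
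I(X;V_i\mid Y,V_R)\le\delta t\qquad\text{for all $i$}~.
\end{equation}
Define
\[
U=[n]\setminus R~,\qquad Z=(Y,V_R,X_R)~,\qquad W=(X_U,Z)~,\qquad a=H(Y\mid X,V_R)~,
\]
and let $f$ be the function of Lemma \ref{lem:area} for $X_U$ and $Z$. Since $X_U$ is independent of $(V_R,X_R)$,
\[
I(X_U;Z)=H(Y\mid V_R,X_R)-H(Y\mid V_R,X)\le L-a~.
\]
This proves \eqref{eq:integral}. For \eqref{eq:point}, we first check that $W$ says little about a typical neighborhood.

\begin{claim}\label{cl:rows}
The numbers $\kappa_i=D(N_i\cap U\mid W\dv\mu_p)$ satisfy $\frac1u\sum_{i\in U}\kappa_i\le\kappa$.
\end{claim}

\begin{proof}
Let $G'$ be the set of edges that meet $R$. It carries the same information as $(N_i)_{i\in R}$, so $W$ is equivalent to $(X,G',A_R,Y)$, where $A_R=(A_i(G))_{i\in R}$. By the chain rule, $D(G[U]\mid G'\dv G(U,p))\le\gamma$. Conditioning on $X$ changes nothing. Conditioning next on $(A_R,Y)$ adds
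\[
I(G[U];A_R,Y\mid X,G')\le H(A_R)+H(Y\mid X,V_R)\le s\rho+a~.
\]
Now apply Lemma \ref{lem:shearer}.
\end{proof}

Fix $M$ and put $q=p^{1/M}$. For each $i\in U$, use Lemma \ref{lem:enlarge} to enlarge $N_i\cap U$ to a set $S_i\subseteq U\setminus\{i\}$. The next claim says that receiver $i$ can nearly decode from $S_i$, without its advice and without knowing $N_i$.

\begin{claim}\label{cl:decode}
For every $i\in U$ we have $H(X_i\mid Z,S_i,X_{S_i})\le\delta t$.
\end{claim}

\begin{proof}
Since $G$ is served and $N_i\subseteq S_i\cup R$, the block $X_i$ is a function of $(Z,S_i,X_{S_i},V_i)$. Therefore
\[
H(X_i\mid Z,S_i,X_{S_i})=I(X_i;V_i\mid Z,S_i,X_{S_i})\le I(X_U;V_i\mid Z,S_i)\le I(X_U;V_i,S_i\mid Z)~.
\]
The set $S_i$ is generated from $V_i$ by fresh randomness, so the last expression equals $I(X_U;V_i\mid Z)$. This is at most $I(X;V_i\mid Y,V_R)$, and \eqref{eq:saturated} applies.
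\end{proof}

It remains to replace $S_i$ by an independent set. Let $P_i$ be the law of $(W,S_i)$. Let $Q_i$ be the law of $(W,S)$, where $S\sim\mu_q$ on $U\setminus\{i\}$ is independent of $W$. By Lemma \ref{lem:enlarge}, $D(P_i\dv Q_i)\le\kappa_i/M$.

Let $\pi_i(\,\cdot\mid Z,S,X_S)$ be the conditional distribution of $X_i$ under $P_i$, taken to be uniform when the condition has probability zero. Abbreviate $\pi_i=\pi_i(X_i\mid Z,S,X_S)$, which is a function of $(W,S)$, and set
\[
\phi_i=\frac{\log(1+2^t\pi_i)}{\log(1+2^t)}\in[0,1]~,\qquad
\alpha=\frac1u\sum_{i\in U}\E_{P_i}\phi_i~,\qquad
\omega=\frac1u\sum_{i\in U}\E_{Q_i}\phi_i~.
\]
Since $(1+2^t)/(1+2^t\pi_i)\le1/\pi_i$, we have $1-\phi_i\le t^{-1}\log(1/\pi_i)$. Claim \ref{cl:decode} thus gives $\alpha\ge1-\delta$.

Choose a uniform $i\in U$ and toss a coin of bias $\phi_i$. Data processing and Claim \ref{cl:rows} give $d(\alpha\dv\omega)\le\kappa/M$. On the other hand, $d(\alpha\dv\omega)\ge\alpha\log(1/\omega)-h(\alpha)$, and $h(\alpha)\le h(\delta)$. Hence
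\begin{equation}\label{eq:omega}
\omega\ge2^{-(\kappa/M+h(\delta))/(1-\delta)}~.
\end{equation}

Finally, under $Q_i$, predict $X_i$ by the average of $\pi_i(\,\cdot\mid Z,S,X_S)$ and the uniform distribution. Conditional entropy is at most the expected logarithmic loss of any predictor, so
\[
\E_S\,H(X_i\mid Z,X_S)\le\E_{Q_i}\log\frac2{\pi_i+2^{-t}}=t+1-\log(1+2^t)\,\E_{Q_i}\phi_i~.
\]
Subtracting from $t$ and averaging over $i$ gives $f(q)\ge\omega\log(1+2^t)-1$. Together with \eqref{eq:omega}, this is \eqref{eq:point}.
\end{proof}

\section{The possible coding gain}

In this section we derive the theorems from Proposition \ref{prop:general}, except for Theorem \ref{thm:many}, which needs a different way of making the random set independent. For the upper bounds on graphs we use the following fact.

\begin{claim}\label{cl:cliques}
Let $2\le m\le n$, and fix a partition of $[n]$ into parts of sizes between $m$ and $2m-1$. With high probability, the parts can be split into cliques of $G(n,p)$ whose total number is at most
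\[
(1+\eta_m+o(1))\,\frac{nb}{2\log m}~,
\]
where $\eta_m$ depends only on $m$ and $p$, and tends to $0$ as $m\to\infty$.
\end{claim}

\begin{proof}
By Bollob\'as's theorem on the chromatic number \cite{Bol}, together with the concentration result of Shamir and Spencer \cite{SS}, the expected clique cover number of $G(k,p)$ is $(1+o(1))kb/(2\log k)$ as $k\to\infty$. This bounds the expectation of the least total number of cliques. Changing the edges at one vertex changes that number by at most one. By Azuma's inequality, it is within $\sqrt n\log n$ of its expectation with high probability.
\end{proof}

This yields a $0$-local protocol. The sender announces, for each vertex, the number of its clique within its part, and then sends the xor of each clique. Its length is
\begin{equation}\label{eq:header}
n\lceil\log 2m\rceil+(1+\eta_m+o(1))\,\frac{ntb}{2\log m}~.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

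Put $\sigma=\sqrt{s+t}\ge1$. Suppose, towards a contradiction, that $L\le cnt/\sigma$ and $\gamma\le cn\sigma$. Apply Proposition \ref{prop:general} with $\delta=1/100$. By \eqref{eq:XG}, $\rho\le100L/t\le n/2$. Since $a\le L$,
\[
\frac{2(\gamma+a+s\rho)}u\le\frac4n\Big(\gamma+\frac{100\,\sigma^2L}t\Big)\le404\,c\,\sigma\le\frac\sigma{20}~.
\]
We may thus take $\kappa=\sigma/20$ and $M=\lceil\sigma\rceil\le2\sigma$. As $h(1/100)<0.081$, the first factor in \eqref{eq:point} is at least $2^{-0.15}>0.9$. So for $q=p^{1/M}$,
\[
f(q)\ge0.9\log(1+2^t)-1\ge0.4\,t~,
\]
where the last inequality is checked directly for $t=1$ and is clear for $t\ge2$. Also $1-q\ge(1-p)/M$. By \eqref{eq:integral} and the monotonicity of $f$,
\[
L\ge u(1-q)f(q)\ge\frac n2\cdot\frac{1-p}{2\sigma}\cdot0.4\,t=\frac{1-p}{10}\cdot\frac{nt}\sigma~.
\]
This contradicts the choice of $c$.

For the converse, let $s+t\le\log^2n$. If $t\ge s$, use \eqref{eq:header} with $m=\lfloor2^{\sqrt t}\rfloor$, which gives length $O(n\sqrt t)$. If $t<s<100$, send all the blocks.

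Otherwise, put $k=\lfloor\sqrt s/2\rfloor$ and $m=2^k$. Take the cliques of Claim \ref{cl:cliques} and split them into cliques of at most $k$ vertices, which adds at most $n/k$ cliques. The advice of a receiver lists the members of its clique and the number of that clique, both relative to its part. This takes $(k+1)^2\le s$ bits. The sender announces how many cliques each part has, using at most $(k+1)n/2^k=O(n/k)$ bits, and then sends the xors. The total length is $O(nt/k)=O(nt/\sqrt{s+t})$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

To obtain the right constant we use \eqref{eq:point} for all values of $M$.

\begin{lemma}\label{lem:integrate}
For every $\eta>0$ there are $0<\delta\le1/2$ and $K_0$ with the following property. If $t,\kappa\ge K_0$, and $f$ is a nonnegative nondecreasing function satisfying \eqref{eq:point} for all $M$, then
\[
\int_0^1f(q)\,dq\ge(1-\eta)\,\frac{tb}\kappa~.
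\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$ and $t,\kappa\to\infty$. Fix $v>0$, and put $q=1-vb/\kappa$ and $M=\lfloor\log p/\log q\rfloor$. Then $p^{1/M}\le q$ and $\kappa/M\to v/\ln2$. So \eqref{eq:point} gives $\liminf f(q)/t\ge e^{-v}$. By Fatou's lemma,
\[
\liminf\frac\kappa{tb}\int_0^1f(q)\,dq=\liminf\int_0^{\kappa/b}\frac{f(1-vb/\kappa)}t\,dv\ge\int_0^\infty e^{-v}\,dv=1~,
\]
a contradiction.
\end{proof}

Choose $\eta$ small compared with $\epsilon$, and let $\delta$ and $K_0$ be as in the lemma. We may assume that $L\le n\sqrt{2tb}$, since otherwise the asserted bound exceeds $1$. In Proposition \ref{prop:general} we then have $\rho\le L/(\delta t)\le\eta n$, provided that $t$ is large. As $s=0$, we may take $\kappa=K_0+2(\gamma+a)/u$. By \eqref{eq:integral} and Lemma \ref{lem:integrate},
\[
L+\gamma=(\gamma+a)+(L-a)\ge u\Big(\frac{\kappa-K_0}2+(1-\eta)\frac{tb}\kappa\Big)\ge(1-\eta)\,n\Big(\sqrt{2(1-\eta)tb}-\frac{K_0}2\Big)~.
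\]
For large $t$ this is at least $(1-\epsilon)n\sqrt{2tb}$, which is the required bound on $2^{-\gamma}$.

For the converse, take $m=\lfloor2^{\sqrt{tb/2}}\rfloor$ in \eqref{eq:header}. The assumption on $t$ ensures that $m\le n$. For large $t$ and $n$, each of the two terms is at most $(1+\epsilon)n\sqrt{tb/2}$. \qed

\subsection{Applications to Index Coding}\label{sec:applications}

We now return to the usual setting, in which the code is designed for a known graph.

\begin{proof}[\textbf{Proof of Corollary \ref{cor:circuits}}]
Fix $t$ and $w$. We may assume that $t\le w$, as a decoder has $t$ output gates, and that the code has length at most $nt$. A decoder then has at most $2nw$ possible input bits, so it can be described by $s=O(w\log(nw))$ bits, where we take $s\ge w$.

Let $L=\lfloor cnt/\sqrt{s+t}\rfloor$. For each graph that has a code of length at most $L$ with such decoders, choose one, pad it to length $L$, and give each receiver its circuit as advice. This defines an $s$-local protocol that serves all these graphs. By Theorem \ref{thm:main}, their total probability is at most $2^{-cn\sqrt w}$. Summing over $t$ and $w$ gives $\sum_{w\ge1}w\,2^{-cn\sqrt w}=o(1)$.
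\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:single}}]
Assume $\epsilon<1$, and take $\delta$ and $K_0$ from Lemma \ref{lem:integrate} for $\eta=\epsilon/2$. Applying the encoder separately to several input words multiplies $t$ and $L$ by the same factor and preserves validity. So we may assume that $t\ge K_0$.

Regard the encoder as a protocol in which the advice is the whole graph. It serves the graphs for which the encoder is valid. Here $Y$ is a function of $X$, so $I(X;G\mid Y)=H(Y\mid X)=0$, and Proposition \ref{prop:general} holds with $\rho=a=0$.

Suppose that $\gamma<(1-\epsilon)ngb/2$. Then we may take $\kappa=(1-\epsilon)gb$, which is at least $K_0$ if $g_0$ is large. Lemma \ref{lem:integrate} and \eqref{eq:integral} give $L\ge(1-\epsilon/2)ntb/\kappa>nt/g$, a contradiction.
\end{proof}

Theorem \ref{thm:single} complements Corollary \ref{cor:circuits}, since it restricts the encoder and leaves the decoders free.

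\begin{corollary}
With high probability, $G\sim G(n,p)$ has the following properties for $t=1$.
\begin{enumerate}[(i)]
\item For every $w\ge n$, a valid encoder computed by a circuit of size $w$ has length $\Omega(n^2/(w\log w))$.
\item If $x\mapsto\prod_ig_i^{x_i}$ is valid, where the $g_i$ lie in a finite group of order at most $2^L$ and the product is taken in any fixed order, then $L=\Omega(\sqrt n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
There are $2^{O(w\log w)}$ circuits of size $w$. Apply Theorem \ref{thm:single} with $g=Cw\log w/n$ for a large constant $C$, and take a union bound over all circuits and all $w$. This proves (i).

By Pyber's bound \cite{Pyber}, there are $2^{O(L^3)}$ groups of order at most $2^L$, up to isomorphism. So, up to renaming codewords, there are at most $n!\,2^{nL+O(L^3)}$ encoders in (ii). Each is valid with probability $2^{-\Omega(n^2/L)}$. A union bound applies when $L$ is a small constant multiple of $\sqrt n$.
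\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}\label{sec:many}

We begin with the lower bound on the length $L$. A single client needs $L\ge Ft$, so the gain is at most $K$. As in Section \ref{sec:general}, condition the sets $N_1,\ldots,N_K$ on being served, let $X$ be an independent uniform word, and let $Y$ be the broadcast. Put $W=(X,Y)$ and $\kappa_k=D(N_k\mid W\dv\mu_p)$. The conditioning costs at most one bit, and the original sets are independent. Hence
\begin{equation}\label{eq:sumkappa}
\sum_k\kappa_k\le1+I(N_1,\ldots,N_K;Y\mid X)\le2L~.
\end{equation}

The numbers $\kappa_k$ now grow with $F$, so the change of measure in \eqref{eq:omega} is too expensive. Instead, we erase a random set of blocks and pay for each erased block that the client needed. Put $r=1-p$.

\begin{claim}\label{cl:couple}
Let $0<\epsilon\le r/4$ and $J=[n]\setminus B_k$, and let $T\sim\mu_\epsilon$ on $J$ be independent of $W$. Then, for a constant $C=C(p)$,
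\[
\Lambda_k:=H(X_{B_k}\mid Y,T,X_{J\setminus T})\le\kappa_k+C\epsilon\big(\kappa_k(t+\log K)+F\big)~.
\]
\end{claim}

\begin{proof}
The value of $\Lambda_k$ does not depend on the joint law of $T$ and $N=N_k$, so we may choose it. Order $J$, and let $r_j$ be the probability that $j\notin N$, given $W$ and the part $N_{<j}$ of $N$ that precedes $j$. The chain rule and Pinsker's inequality give
\[
\sum_j\E(r_j-r)^2\le\sum_j\E\,d(r_j\dv r)=\kappa_k~.
\]
Call $j$ \emph{critical} if $r_j<r/2$. The expected number of critical elements is at most $4\kappa_k/r^2$.

Given $(W,N)$, put the elements into $T$ independently, as follows. A critical $j$ enters with probability $\epsilon$. A non-critical $j$ enters with probability $\epsilon/r_j$ if $j\notin N$, and never if $j\in N$. Given $W$, $N_{<j}$ and $T_{<j}$, the element $j$ enters with probability exactly $\epsilon$ in both cases. So $T$ has law $\mu_\epsilon$ and is independent of $W$. Only critical elements can lie in $N\cap T$, and hence
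\begin{equation}\label{eq:exceptions}
\E|N\cap T|\le4\epsilon\kappa_k/r^2~.
\end{equation}

Next we bound $I(W;T\mid N)$. It is at most the expected relative entropy of $P_{T\mid W,N}$ with respect to any law that depends on $N$ only. Use the law that includes each $j\notin N$ with probability $\epsilon/r$ and each $j\in N$ with probability $\epsilon/K$, independently. Recall that $d(x\dv y)\le(x-y)^2\log e/(y(1-y))$. The contribution of $j$ is then bounded as follows:
\[
\begin{array}{l|c|c}
&j\notin N&j\in N\\\hline
j\text{ non-critical}&d(\epsilon/r_j\dv\epsilon/r)=O\big(\epsilon(r_j-r)^2\big)&d(0\dv\epsilon/K)\le2\epsilon/K\\
j\text{ critical}&d(\epsilon\dv\epsilon/r)=O(\epsilon)&d(\epsilon\dv\epsilon/K)\le\epsilon\log K
\end{array}
\]
Summing over $j$ and using $n/K=F$, we get
\begin{equation}\label{eq:coupleinfo}
I(W;T\mid N)=O\big(\epsilon\kappa_k(1+\log K)+\epsilon F\big)~.
\end{equation}

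Given $Y$, $T$, $X_{J\setminus T}$ and $N$, the client lacks only the blocks in $N\cap T$. Therefore
\[
\Lambda_k\le t\,\E|N\cap T|+I(X_{B_k};N\mid Y,T,X_{J\setminus T})\le t\,\E|N\cap T|+I(W;N,T)~.
\]
Finally, $I(W;N,T)\le\kappa_k+I(W;T\mid N)$. The claim follows from \eqref{eq:exceptions} and \eqref{eq:coupleinfo}.
\end{proof}

Now let $T\sim\mu_\epsilon$ on all of $[n]$. For each fixed value of $T$, the chain rule gives
\[
H(X_{T\cap B_k}\mid Y,X_{[n]\setminus T})\le\sum_{i\in T\cap B_k}H\big(X_i\mid Y,\,X_{([n]\setminus B_k)\setminus T},\,(X_j)_{j\in B_k,\,j<i}\big)~.
\]
Since $T\cap B_k$ is independent of $T\setminus B_k$, the expectation of the right-hand side is $\epsilon\Lambda_k$. It follows that
\[
\epsilon nt=\E_T\,H(X_T\mid X_{[n]\setminus T})\le L+\epsilon\sum_k\Lambda_k\le L\big(1+2\epsilon+2C\epsilon^2(t+\log K)\big)+C\epsilon^2n~,
\]
by Claim \ref{cl:couple} and \eqref{eq:sumkappa}. Take $\epsilon=c_0/\sqrt{t+\log K}$, where $c_0=\min\{r/4,1/(2C)\}$. The last term is then at most $\epsilon nt/2$, and the coefficient of $L$ is bounded. Hence $L=\Omega(nt/\sqrt{t+\log K})$.

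For the upper bound, put $g=\min\{\lceil\sqrt t\,\rceil,K\}$, and divide the clients into at most $2K/g$ groups of size at most $g$. For each block of $B_k$, the sender announces which members of the group of $k$ hold it. This takes at most $ng\le4nt/g$ bits.

It then runs the scheme of \cite{MN} in each group $\Gamma$. For $k\in\Delta\subseteq\Gamma$, let $B_{k,\Delta}$ consist of the blocks of $B_k$ whose set of holders in $\Gamma$ is exactly $\Delta\setminus\{k\}$. For each nonempty $\Delta$, the sender transmits the xor of the strings $x_{B_{k,\Delta}}$, $k\in\Delta$, padded to a common length. Every member of $\Delta$ holds all these strings except its own, so it can decode.

As $F\to\infty$, with high probability all these sets satisfy
\[
|B_{k,\Delta}|=(1+o(1))\,F\,p^{|\Delta|-1}(1-p)^{|\Gamma|-|\Delta|}~.
\]
Summing over $\Delta$ shows that a group costs at most $(1+o(1))Ft/p$ bits. The total length is $O(nt/g)$, as required. \qed

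\section{Conclusions and open problems}

\begin{itemize}
\item We have shown that the gain of any code on $G(n,p)$ is $O(\sqrt{s+t})$, where $s$ measures what a receiver knows about the side information of the others. This is tight for $s+t\le\log^2n$, and for $s=0$ we have found the leading constant.

\item The typical value of $\beta_1(G)$ remains unknown. By Theorem \ref{thm:main}, a code of length $n^{o(1)}$ would need a decoder whose description has $n^{2-o(1)}$ bits. Can such decoders help? For long blocks the question is open even for vector linear codes.

\item For $s=n^{\Omega(1)}$, improving the exponent $1/2$ in Theorem \ref{thm:main} is as hard as proving a polynomial lower bound on $\beta_1(G)$. Indeed, a protocol may split the vertices into parts of size about $\sqrt s$, give each receiver the subgraph induced on its part, and use an optimal code on each part.

\item In Theorem \ref{thm:many} the two bounds differ when $t$ is much smaller than $\log K$. The term $\log K$ is the cost of naming the erased blocks that a client needed, and we expect that it can be removed. It would also be interesting to find the leading constant in that theorem, and in Theorem \ref{thm:main} when $s$ is much larger than $t$.
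\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABGMM} N. Alon, I. Balla, L. Gishboliner, A. Mond and F. Mousset, The minrank of random graphs over arbitrary fields, arXiv:1809.01873.

\bibitem{AHLSW} N. Alon, A. Hassidim, E. Lubetzky, U. Stav and A. Weinstein, Broadcasting with side information, \emph{Proc. 49th IEEE FOCS} (2008).

\bibitem{AKB} A. Ashikhmin, G. Kramer and S. ten Brink, Extrinsic information transfer functions: model and erasure channel properties, \emph{IEEE Trans. Inform. Theory} 50 (2004).

\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, Index coding with side information, \emph{Proc. 47th IEEE FOCS} (2006).

\bibitem{BK} Y. Birk and T. Kol, Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients, \emph{IEEE Trans. Inform. Theory} 52 (2006).

\bibitem{BKL} A. Blasiak, R. Kleinberg and E. Lubetzky, Broadcasting with side information: bounding and approximating the broadcast rate, \emph{IEEE Trans. Inform. Theory} 59 (2013).

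\bibitem{Bol} B. Bollob\'as, The chromatic number of random graphs, \emph{Combinatorica} 8 (1988).

\bibitem{BT} B. Bollob\'as and A. Thomason, Threshold functions, \emph{Combinatorica} 7 (1987).

\bibitem{Chen} R. Chen, Undecidability of bag query containment and unconditional linear information inequalities, arXiv:2612.24918.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986).

\bibitem{GRW} A. Golovnev, O. Regev and O. Weinstein, The minrank of random graphs, arXiv:1607.04842.

\bibitem{HL} I. Haviv and M. Langberg, On linear index coding for random graphs, arXiv:1107.0390.

\bibitem{KMA} D. T. H. Kao, M. A. Maddah-Ali and A. S. Avestimehr, Blind index coding, \emph{IEEE Trans. Inform. Theory} 63 (2017).

\bibitem{LS} E. Lubetzky and U. Stav, Non-linear index coding outperforming the linear optimum, arXiv:0806.1919.

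\bibitem{MN} M. A. Maddah-Ali and U. Niesen, Decentralized coded caching attains order-optimal memory-rate tradeoff, \emph{IEEE/ACM Trans. Networking} 23 (2015).

\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory} 32 (1986).

\bibitem{MW} O. Meir and A. Wigderson, Prediction from partial information and hindsight, with application to circuit lower bounds, \emph{Computational Complexity} 28 (2019).

\bibitem{Pyber} L. Pyber, Enumerating finite groups of given order, \emph{Ann. of Math.} 137 (1993).

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. 23rd ACM-SIAM SODA} (2012).

\bibitem{SS} E. Shamir and J. Spencer, Sharp concentration of the chromatic number on random graphs $G_{n,p}$, \emph{Combinatorica} 7 (1987).

\bibitem{SJTLD} K. Shanmugam, M. Ji, A. M. Tulino, J. Llorca and A. G. Dimakis, Finite-length analysis of caching-aided coded multicasting, \emph{IEEE Trans. Inform. Theory} 62 (2016).

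\end{thebibliography}

\end{document}
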